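# A short proof of the hydrodynamic limit for long-range exclusion with a slow barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the superdiffusive hydrodynamic limit of Cardoso, Gonçalves and Jiménez-Oviedo. We condition the process on an arbitrary event whose probability stays away from zero. The conditional mean profile almost solves a linear equation, and testing that equation against the time integral of the profile bounds its energy. Every such profile therefore has the same limit, which forces convergence in probability. The proof treats all regimes together. It also gives uniqueness and convergence when $0<\beta<\gamma-1$.

## 1. The theorem

### The model

Fix $\gamma\in(0,2)$, $\alpha>0$, $\beta\ge0$ and $T>0$. Let $p(z)=c_\gamma|z|^{-1-\gamma}\mathbf 1_{z\ne0}$ be a probability on $\mathbb Z$. For $\gamma>1$ put $m=\sum_{z\ge1}zp(z)$. Fix a set of slow bonds $S\subset S_0=\{\{x,y\}:x<0\le y\}$, and set
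$$c_n(x,y)=n^\gamma p(y-x)\sigma_n(x,y),\qquad \sigma_n(x,y)=\begin{cases}\alpha n^{-\beta}&\text{if }\{x,y\}\in S,\\ 1&\text{otherwise.}\end{cases}$$
The exclusion process $\eta_t=\eta^n_t$ on $\{0,1\}^{\mathbb Z}$ has generator
$$F\mapsto\tfrac12\sum_{x,y\in\mathbb Z}c_n(x,y)\,\big(F(\eta^{x,y})-F(\eta)\big),$$
where $\eta^{x,y}$ is $\eta$ with the values at $x$ and $y$ exchanged. The empirical measure is $\pi^n_t(G)=\frac1n\sum_x\eta_t(x)G(x/n)$.

Write $\langle f,h\rangle=\int_{\mathbb R}fh$, and $\|\cdot\|$ for the $L^2$ norm. As in [1], the initial laws $\mu_n$ satisfy
$$\pi^n_0(G)\to\langle g,G\rangle\ \text{ in probability for all }G\in C_c(\mathbb R),\qquad \operatorname{Ent}(\mu_n\,|\,\nu_a)\le Kn. \tag{1}$$
Here $g:\mathbb R\to[0,1]$ is measurable, $\nu_a$ is the Bernoulli product measure of density $a\in(0,1)$, and $\operatorname{Ent}$ is relative entropy.

Call $S$ *sparse* if it has $o(N^2)$ bonds of length at most $N$. This includes the thin barriers of [1], for which $\sum_{\{x,y\}\in S}|y-x|^\delta p(y-x)<\infty$ for some $\delta\in[0,1]$ with $\delta>\gamma-1$. Indeed, a thin barrier has $O(N^{1+\gamma-\delta})$ bonds of length at most $N$.

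### The equations

Put $\nabla f(u,v)=f(v)-f(u)$. We use three spaces.

- $H=H^{\gamma/2}(\mathbb R)$ consists of the $f\in L^2(\mathbb R)$ with $\iint(\nabla f)^2|u-v|^{-1-\gamma}\,du\,dv<\infty$.
- $H_*$ is defined in the same way, integrating only over $\{uv>0\}$.
- $\mathcal P$ consists of the functions $G_-\mathbf 1_{(-\infty,0)}+G_+\mathbf 1_{[0,\infty)}$ with $G_\pm\in C_c^\infty(\mathbb R)$.

Let $f(0^\pm)=\lim_{\ell\downarrow0}\frac1\ell\int_0^\ell f(\pm u)\,du$ and $[f]=f(0^+)-f(0^-)$. These limits exist for $f\in H_*$ when $\gamma>1$ (Lemma 1).

Each regime has two constants $\theta,\kappa$, an energy space $V$, and a space of test functions $\mathcal C$. In cases 2–6, $S=S_0$.

| Case | Regime | $\theta$ | $\kappa$ | $V$ | $\mathcal C$ |
|---|---|---|---|---|---|
| 1 | $S$ sparse | $1$ | $0$ | $H$ | $C_c^\infty(\mathbb R)$ |
| 2 | $\beta=0$ | $\alpha$ | $0$ | $H$ | $C_c^\infty(\mathbb R)$ if $\gamma>1$; $C_c^\infty(\mathbb R\setminus\{0\})$ if $\gamma\le1$ |
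| 3 | $\gamma\le1$, $\beta>0$ | $0$ | $0$ | $H_*$ | $C_c^\infty(\mathbb R\setminus\{0\})$ |
| 4 | $\beta>\gamma-1>0$ | $0$ | $0$ | $H_*$ | $\mathcal P$ |
| 5 | $\beta=\gamma-1>0$ | $0$ | $\alpha m$ | $H_*$ | $\mathcal P$ |
| 6 | $0<\beta<\gamma-1$ | $0$ | $0$ | $\{f\in H_*:[f]=0\}$ | $\{G\in\mathcal P:[G]=0\}$ |

Let $\sigma(u,v)$ be $1$ if $uv>0$ and $\theta$ otherwise. Define
$$J(u,v)=\frac{c_\gamma\,\sigma(u,v)}{|u-v|^{1+\gamma}},\qquad LG(u)=\lim_{\varepsilon\downarrow0}\int_{|v-u|\ge\varepsilon}J(u,v)\nabla G(u,v)\,dv .$$
Thus $L$ is $\theta$ times the fractional Laplacian plus $1-\theta$ times the regional fractional Laplacian of the two half-lines.

A *weak solution* is a measurable $\rho:[0,T]\times\mathbb R\to[0,1]$ such that $\rho-b\in L^2(0,T;V)$ for some $b\in(0,1)$, and
$$\langle\rho_t,G_t\rangle-\langle g,G_0\rangle=\int_0^t\Big(\langle\rho_s,(\partial_s+L)G_s\rangle-\kappa[\rho_s][G_s]\Big)ds \tag{2}$$
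for all $t\le T$ and all polynomials $s\mapsto G_s$ with coefficients in $\mathcal C$. Terms containing $\kappa$ are omitted when $\kappa=0$.

These are the definitions of [1], collected in one formula. Case 1 is the fractional heat equation, and case 2 is the mixed equation. Cases 3 and 4 have fractional Neumann conditions, case 5 has Robin conditions, and case 6 requires continuity at the origin.

**Theorem.** *Assume (1). In each of the six cases there is a weak solution $\rho$, and any two weak solutions agree almost everywhere at every time. For every $G\in C_c(\mathbb R)$,*
$$\sup_{t\le T}\big|\pi^n_t(G)-\langle\rho_t,G\rangle\big|\longrightarrow0\quad\text{in probability}. \tag{3}$$
*In particular, on the Skorohod space of paths of Radon measures with the vague topology, the laws of $\pi^n$ are tight and converge to the point mass at $(\rho_t(u)\,du)_{t\le T}$.*

## 2. Previous work and what is new

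Jara [2] treated the model without a barrier. Cardoso, Gonçalves and Jiménez-Oviedo [1] proved the hydrodynamic limit for thin barriers and in cases 2–5. In case 6 they proved tightness and that limit points are weak solutions, leaving uniqueness and convergence open. We follow the statements in their arXiv version.

Their proof, by the entropy method [3], is the only one I know of for this theorem. The later work [4] on nonlinear and multidimensional models also uses that method.

A different approach to symmetric systems uses duality. It goes back to Nagy [5]; see [6, 7], and [8] for a long-jump model. It takes as input the convergence of the one-particle semigroups, resolvents or Dirichlet forms, which would still have to be proved for this barrier.

**The new proof** rests on the conditioning argument of Proposition 6. It needs only weak $L^2$ limits of deterministic functions, and no semigroup convergence theory. It replaces the main parts of [1] as follows.

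| In [1] | Here |
|---|---|
| One-block, two-blocks and moving-particle lemmas | Jensen's inequality for a deterministic function (Lemma 1) |
| Energy estimates by Feynman–Kac and variational formulas | Testing a linear equation against its own solution |
| Convergence of discrete fractional operators, case by case | Weak convergence paired with dominated convergence (Lemma 5) |
| Tightness criterion and identification of random limit points | Conditioning on the event that convergence fails |

**The statement is also stronger.** It settles case 6, and it weakens "thin" to "sparse".

Several ingredients are classical. Lemma 1 is the Morrey–Campanato dyadic argument. Uniqueness uses even reflection and Oleinik's time integration, as in [1]. Lemma 5 is in the spirit of proofs of Mosco convergence for jump processes, such as [9].

No result of [1]–[9] is used. From probability we need only Dynkin's formula, the inequalities of Doob and Hoeffding, the invariance of $\nu_a$, and two basic properties of relative entropy [10, Appendix 1].

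## 3. Three elementary lemmas

Define
$$\mathcal D(f,h)=\tfrac12\iint J\,\nabla f\,\nabla h,\qquad \mathcal E(f,h)=\mathcal D(f,h)+\kappa[f][h].$$
Write $\mathcal D(f)=\mathcal D(f,f)$, and likewise for other forms. The space $\{f\in L^2:\mathcal D(f)<\infty\}$ is $H$ if $\theta>0$ and $H_*$ if $\theta=0$. We give it, and $V$, the norm $(\|f\|^2+\mathcal D(f))^{1/2}$.

A *step function* is a function that is constant on each cell $[x/n,(x+1)/n)$. We regard configurations as step functions. Put $u_n=\lfloor nu\rfloor/n$ and $G_n(u)=G(u_n)$, so that $\pi^n_t(G)=\langle\eta_t,G_n\rangle$. Let
$$J_n(u,v)=n\,c_n(nu_n,nv_n)=\frac{c_\gamma\,\sigma_n(nu_n,nv_n)}{|u_n-v_n|^{1+\gamma}}\,\mathbf 1_{u_n\neq v_n},$$
$$A_nf(u)=\int J_n(u,v)\nabla f(u,v)\,dv,\qquad \mathcal E_n(f,h)=\tfrac12\iint J_n\nabla f\,\nabla h .$$
For fixed $n$, the operator $A_n$ is bounded on $L^1$ and $L^2$, and $\mathcal E_n(f,h)=-\langle f,A_nh\rangle$ on $L^2$. Constants $C$ never depend on $n$.

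**Lemma 1 (boundary values).** *Let $\gamma>1$ and $f\in H_*$. Then $f(0^\pm)$ exist, and for all $\ell>0$,*
$$\Big|f(0^\pm)-\frac1\ell\int_0^\ell f(\pm u)\,du\Big|\le C\ell^{(\gamma-1)/2}\,\mathcal D(f)^{1/2}.$$
*The same bound holds for step functions, with $\mathcal E_n$ in place of $\mathcal D$.*

*Proof.* Let $I_\ell$ be $(0,\ell)$ or $(-\ell,0)$, and let $\bar f_\ell$ be the average of $f$ over $I_\ell$. On $I_\ell^2$ we have $J\ge c_\gamma\ell^{-1-\gamma}$. For $\ell/2\le\ell'\le\ell$, Jensen's inequality gives
$$|\bar f_\ell-\bar f_{\ell'}|^2\le\frac2{\ell^2}\iint_{I_\ell^2}(\nabla f)^2\le C\ell^{\gamma-1}\mathcal D(f).$$
Taking square roots and summing over dyadic scales gives $|\bar f_\ell-\bar f_{\ell'}|\le C\ell^{(\gamma-1)/2}\mathcal D(f)^{1/2}$ for all $\ell'<\ell$. Let $\ell'\to0$.

The proof for step functions is identical. Indeed, $J_n\ge c_\gamma\ell^{-1-\gamma}$ on $I_\ell^2$ except where $u_n=v_n$, and there $\nabla f=0$. ∎

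So $f\mapsto[f]$ is continuous on $H_*$ when $\gamma>1$. In every case, $V$ is a Hilbert space and $\mathcal E$ is a continuous nonnegative form on it.

**Lemma 2 (density).** *$\mathcal C$ is dense in $V$.*

*Proof. Cases 1 and 2.* By Plancherel's theorem, $\int(1+|\xi|^\gamma)|\hat f|^2$ is the square of an equivalent Hilbert norm on $H$. Suppose $f$ is orthogonal to $\mathcal C$ for this norm. Then the tempered distribution $\Lambda$ with $\hat\Lambda=(1+|\xi|^\gamma)\hat f$ vanishes on $\mathcal C$.

If $\mathcal C=C_c^\infty(\mathbb R)$, then $\Lambda=0$. Otherwise $\gamma\le1$ and $\Lambda$ is supported at the origin, so $\hat\Lambda$ is a polynomial. Since $\int|\hat\Lambda|^2(1+|\xi|^\gamma)^{-1}<\infty$ and $\gamma\le1$, this polynomial is zero. Either way, $f=0$.

*Cases 3–5.* If $f\in H_*$, the two functions $f(\pm|u|)$ lie in $H$, because $|u-v|\ge\big||u|-|v|\big|$. Approximate them in $H$ by smooth functions $G_\pm$ as above, vanishing near $0$ if $\gamma\le1$. Then $G_-\mathbf 1_{(-\infty,0)}+G_+\mathbf 1_{[0,\infty)}$ approximates $f$ in $H_*$.

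*Case 6.* Given $f\in V$, take $G^k\in\mathcal P$ converging to $f$ in $H_*$. Then $[G^k]\to[f]=0$. Fix $\psi\in\mathcal P$ with $[\psi]=1$. The functions $G^k-[G^k]\psi$ lie in $\mathcal C$ and converge to $f$. ∎

**Lemma 3 (second differences).**

(a) *If $G\in\mathcal C$, then $LG\in L^1$, and $\langle f+b,LG\rangle=-\mathcal D(f,G)$ for every bounded $f\in V$ and every constant $b$.*

(b) *If $G\in C_c^\infty(\mathbb R)$, then $\sup_n\|A_nG_n\|_{L^1}<\infty$.*

*Proof.* For $h>0$ put $\Delta_hG(u)=\sum_\pm\sigma(u,u\pm h)\nabla G(u,u\pm h)$. We claim that
$$\|\Delta_hG\|_{L^1}\le C\min(h^2,1). \tag{4}$$
For $h>1$ this holds because $G\in L^1$. For $h\le1$, the function $\Delta_hG$ is supported in a fixed bounded set. Where $|u|>h$ it is an ordinary second difference, so it is $O(h^2)$. On the interval $|u|\le h$ it is $O(h)$, because either $G$ is smooth across $0$ or $\theta=0$. This proves (4).

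Hence $LG=c_\gamma\int_0^\infty\Delta_hG\,h^{-1-\gamma}\,dh$, with absolute convergence in $L^1$. A change of variable gives
$$\langle f+b,\Delta_hG\rangle=-\int(\sigma\,\nabla f\,\nabla G)(u,u+h)\,du .$$
Integrating against $c_\gamma h^{-1-\gamma}dh$ proves (a).

The proof of (4) also applies to $G_n$, with weights $\sigma_n$ and $h=z/n$ for integers $z\geq1$. Therefore $\|A_nG_n\|_{L^1}\le Cn^\gamma\sum_{z\ge1}p(z)\min(z^2/n^2,1)\le C$. ∎

## 4. Uniqueness

Call a measurable $\rho:[0,T]\times\mathbb R\to[0,1]$ an *integrated solution* if $\rho-b\in L^2([0,T]\times\mathbb R)$ for some constant $b$ and, for every $t\le T$,
$$w_t:=\int_0^t(\rho_s-b)\,ds\in V,\qquad \langle\rho_t-g,G\rangle+\mathcal E(w_t,G)=0\quad\text{for all }G\in\mathcal C. \tag{5}$$

**Lemma 4.**

(a) *If $\rho$ takes values in $[0,1]$ and $\rho-b\in L^2(0,T;V)$, then (2) and (5) are equivalent.*

(b) *Any two integrated solutions agree almost everywhere at every time.*

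*Proof.* (a) For time-independent $G$, Lemma 3(a) shows that the right side of (2) equals $-\int_0^t\mathcal E(\rho_s-b,G)\,ds=-\mathcal E(w_t,G)$. Equation (2) for $s^kG$ follows from (2) for $G$ by the product rule.

(b) Take two solutions $\rho^1,\rho^2$ with constants $b_1,b_2$. Put $r=(\rho^1-b_1)-(\rho^2-b_2)$ and $w_t=\int_0^tr_s\,ds$. Then
$$(b_1-b_2)\int G+\langle r_t,G\rangle+\mathcal E(w_t,G)=0\qquad(G\in\mathcal C). \tag{6}$$
For almost every $t$ we have $r_t\in L^2$, and then the last two terms are continuous in $G\in V$.

Test (6) with $G(\cdot/R)$, where $G\in C_c^\infty((0,\infty))$ and $\int G=1$. This function has integral $R$ and $V$-norm $O(\sqrt R)$ as $R\to\infty$. Hence $b_1=b_2$.

By Lemma 2 we may now take $G=w_t$ in (6). For almost every $t$,
$$\tfrac12\tfrac{d}{dt}\|w_t\|^2=\langle r_t,w_t\rangle=-\mathcal E(w_t)\le0 .$$
So $w\equiv0$. Since $\mathcal C\supset C_c^\infty(\mathbb R\setminus\{0\})$, equation (6) now gives $r_t=0$ almost everywhere, for every $t$. ∎

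## 5. The limit of the discrete forms

**Lemma 5.**

(a) *If $G\in\mathcal C\cup C_c^\infty(\mathbb R)$, then $\sup_n\mathcal E_n(G_n)<\infty$.*

(b) *Let $f_n$ be uniformly bounded step functions, defined along a subsequence. Suppose that $f_n\rightharpoonup f$ weakly in $L^2$ and $\sup_n\mathcal E_n(f_n)<\infty$. Then $f\in V$, $\mathcal D(f)\le\liminf\mathcal E_n(f_n)$, and*
$$\mathcal E_n(f_n,G_n)\to\mathcal E(f,G)\qquad\text{for every }G\in\mathcal C .$$

*Proof.* First, $J_n\to J$ in measure on bounded sets. In cases 2–6 the convergence holds almost everywhere. In case 1 it holds because, within a bounded set, the slow bonds occupy $o(n^2)$ squares of area $n^{-2}$. Also,
$$|u_n-v_n|\ge\tfrac12|u-v|\quad\text{whenever }u_n\ne v_n, \tag{7}$$
so $J_n\le C|u-v|^{-1-\gamma}$.

*Step 1: weak convergence.* Let $\Phi$ be bounded, with compact support away from the diagonal. Then $\sqrt{J_n}\,\Phi\to\sqrt J\,\Phi$ in $L^2$, while $\nabla f_n\rightharpoonup\nabla f$ in $L^2(\operatorname{supp}\Phi)$. Such $\Phi$ are dense in $L^2(\mathbb R^2)$, and $\sqrt{J_n}\nabla f_n$ is bounded there. Hence
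$$\sqrt{J_n}\,\nabla f_n\rightharpoonup\sqrt J\,\nabla f\quad\text{in }L^2(\mathbb R^2). \tag{8}$$
This gives the bound on $\mathcal D(f)$. It also gives $f\in V$, apart from the condition $[f]=0$ in case 6.

*Step 2: boundary values in cases 4–6.* The averages of $f_n$ over $(0,\ell)$ and $(-\ell,0)$ converge to those of $f$. Lemma 1 is uniform in $n$, so letting $n\to\infty$ and then $\ell\to0$ gives
$$f_n(0)=f_n(0^+)\to f(0^+),\qquad f_n(-1/n)=f_n(0^-)\to f(0^-).$$
Keeping a single bond in the energy gives
$$\tfrac1n c_n(x,y)\,\big(f_n(y/n)-f_n(x/n)\big)^2\le\mathcal E_n(f_n)\le C .$$
For a fixed bond outside $S_0$ we have $c_n(x,y)/n\to\infty$, because $\gamma>1$. Thus, for fixed $x<0\le y$,
$$f_n(y/n)\to f(0^+),\qquad f_n(x/n)\to f(0^-). \tag{9}$$
In case 6 we also have $c_n(-1,0)/n\to\infty$, so $[f]=0$.

*Step 3: test functions without a jump.* Let $G$ be Lipschitz with compact support. The function $\varphi(d)=\min(d^{-\gamma/2},d^{-1-\gamma})$ is decreasing and integrable on $(0,\infty)$, and it dominates $\min(d^2,1)\,d^{-1-\gamma}$. By (7), for some $R$,
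$$J_n(\nabla G_n)^2\le C\varphi\big(\tfrac12|u-v|\big)\,\mathbf 1_{\min(|u|,|v|)\le R}.$$
The right side is integrable. By dominated convergence,
$$\sqrt{J_n}\,\nabla G_n\to\sqrt J\,\nabla G\quad\text{strongly in }L^2(\mathbb R^2). \tag{10}$$
This proves (a) for such $G$. Pairing (8) with (10) gives $\mathcal E_n(f_n,G_n)\to\mathcal D(f,G)=\mathcal E(f,G)$.

*Step 4: test functions with a jump.* These occur only in cases 4 and 5, where $\theta=0$. Step 3 still applies on $\{uv>0\}$, and this region contributes $\mathcal D(f,G)$ in the limit. The rest of $\mathcal E_n(f_n,G_n)$ is
$$\alpha n^{\gamma-1-\beta}\sum_{x<0\le y}p(y-x)\big(f_n(y/n)-f_n(x/n)\big)\big(G(y/n)-G(x/n)\big).$$
Here $\sum_{x<0\le y}p(y-x)=m$ and $\alpha m\,n^{\gamma-1-\beta}\to\kappa$. By (9) and dominated convergence, the expression tends to $\kappa[f][G]$, which proves (b). With $G_n$ in place of $f_n$ it is at most $4\alpha m\|G\|_\infty^2$, which proves (a). ∎

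## 6. The particle system

### Two standard estimates

Let $f$ be a step function with compact support. The generator sends $\langle\eta,f\rangle$ to $\langle\eta,A_nf\rangle$, and $\int A_nf=0$. By Dynkin's formula,
$$M_t(f)=\langle\eta_t-\eta_0,f\rangle-\int_0^t\langle\eta_s-a,A_nf\rangle\,ds$$
is a mean-zero martingale. An exchange across $\{x,y\}$ changes it by at most $|f(y/n)-f(x/n)|/n$. Its predictable quadratic variation is therefore at most $t\,\mathcal E_n(f)/n$, and Doob's inequality gives
$$\mathbb E\sup_{t\le T}M_t(f)^2\le 4T\,\mathcal E_n(f)/n. \tag{11}$$

In particular, let $G\in C_c^\infty(\mathbb R)$ and $X_n=2\sup_{t\le T}|M_t(G_n)|$. Lemmas 3(b) and 5(a) give
$$|\pi^n_t(G)-\pi^n_s(G)|\le C_G|t-s|+X_n\quad\text{for all }s,t\le T,\qquad \mathbb EX_n\to0. \tag{12}$$

The second estimate is
$$\mathbb E\,|\langle\eta_t-a,f\rangle|\le(K+1)\|f\|. \tag{13}$$
To prove it, assume $\|f\|=1$ and put $Y=n\langle\eta-a,f\rangle$. Hoeffding's lemma gives $E_{\nu_a}e^{\pm Y}\le\exp\big(\frac18\sum_xf(x/n)^2\big)=e^{n/8}$.

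Relative entropy with respect to the invariant measure $\nu_a$ does not increase in time. So the law $\mu$ of $\eta_t$ satisfies $\operatorname{Ent}(\mu\,|\,\nu_a)\le Kn$. The entropy inequality now yields (13):
$$E_\mu|Y|\le\operatorname{Ent}(\mu\,|\,\nu_a)+\log E_{\nu_a}e^{|Y|}\le Kn+\log2+n/8\le(K+1)n .$$

### Conditional mean profiles

**Proposition 6.** *Let $\varepsilon>0$. For infinitely many $n$, let $B_n$ be an event for the $n$-th process with $\mathbb P(B_n)\ge\varepsilon$. The event may depend on the whole trajectory. Put*
$$r^n_t=\mathbb E[\eta_t-a\mid B_n].$$
*Then there is an integrated solution $\rho$ such that, along a subsequence, $r^n_t\rightharpoonup\rho_t-a$ in $L^2$ for every $t\le T$.*

*Proof.* We use the bound $|\mathbb E[Z\mid B_n]|\le\varepsilon^{-1}\mathbb E|Z|$ throughout, and allow constants to depend on $\varepsilon$.

*Compactness.* We have $|r^n_t|\le1$, and (13) gives $\|r^n_t\|\le C$. Choose a subsequence along which $r^n_t$ converges weakly at all rational times. For $G\in C_c^\infty(\mathbb R)$, estimate (12) and $\|G_n-G\|\to0$ give
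$$|\langle r^n_t-r^n_s,G\rangle|\le C_G|t-s|+o(1).$$
So $r^n_t$ converges weakly at all times. Call the limit $\rho_t-a$. It is bounded in $L^2$ and weakly continuous in $t$, and $0\le\rho_t\le1$. We use the jointly measurable version $\limsup_k k\int_u^{u+1/k}\rho_t$. By (1) and bounded convergence, $\rho_0=g$.

*Energy.* Put $w^n_t=\int_0^tr^n_s\,ds$. Then $|w^n_t|\le T$, $\|w^n_t\|\le C$, and $w^n_t\rightharpoonup w_t=\int_0^t(\rho_s-a)\,ds$. Take the conditional expectation of $M_t(f)$ and use (11):
$$\big|\langle r^n_t-r^n_0,f\rangle+\mathcal E_n(w^n_t,f)\big|\le C\sqrt{\mathcal E_n(f)/n}. \tag{14}$$
For fixed $n$, both sides are continuous in $f\in L^2$. So (14) holds for all step functions in $L^2$.

Since $w^n_t$ is deterministic, we may take $f=w^n_t$. This gives
$$\mathcal E_n(w^n_t)\le C+C\sqrt{\mathcal E_n(w^n_t)/n},$$
so $\mathcal E_n(w^n_t)$ is bounded in $n$.

*The limit.* Lemma 5(b) now applies to $w^n_t$, and in particular $w_t\in V$. Take $f=G_n$ in (14), with $G\in\mathcal C$. By Lemma 5, the right side tends to $0$ and the left side tends to $|\langle\rho_t-g,G\rangle+\mathcal E(w_t,G)|$. This is (5). ∎

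### Proof of the Theorem

*Existence and uniqueness.* Apply Proposition 6 with $B_n$ the whole space, obtaining an integrated solution $\rho$. Since $\mathbb EM_t(f)=0$, the left side of (14) now vanishes. This means that $\partial_tr^n_t=A_nr^n_t$ in $L^2$. Hence
$$2\int_0^T\mathcal E_n(r^n_t)\,dt=\|r^n_0\|^2-\|r^n_T\|^2\le C .$$

Let $e(t)=\liminf\mathcal E_n(r^n_t)$ along the chosen subsequence. By Fatou's lemma, $e$ is integrable. When $e(t)<\infty$, apply Lemma 5(b) along a further subsequence attaining the lower limit. It gives $\rho_t-a\in V$ and $\mathcal D(\rho_t-a)\le e(t)$. Thus $\rho-a\in L^2(0,T;V)$. By Lemma 4, $\rho$ is the unique weak solution and also the unique integrated solution.

*Convergence at a fixed time.* Fix $t\le T$, $G\in C_c^\infty(\mathbb R)$, $\delta>0$ and a sign. Let
$$B_n=\big\{\pm\big(\pi^n_t(G)-\langle\rho_t,G\rangle\big)>\delta\big\}.$$
Suppose $\mathbb P(B_n)$ does not tend to $0$. By Proposition 6 and uniqueness, along a subsequence,
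$$\mathbb E[\pi^n_t(G)\mid B_n]=\langle r^n_t+a,G_n\rangle\to\langle\rho_t,G\rangle .$$
But by the definition of $B_n$, these conditional expectations differ from $\langle\rho_t,G\rangle$ by at least $\delta$. This contradiction shows that $\pi^n_t(G)\to\langle\rho_t,G\rangle$ in probability.

*Uniformity in time.* By (12), the limit $t\mapsto\langle\rho_t,G\rangle$ is $C_G$-Lipschitz. So the supremum in (3) exceeds the maximum over a finite time grid of mesh $h$ by at most $2C_Gh+X_n$. Letting $n\to\infty$ and then $h\to0$ proves (3) for smooth $G$.

Any $G\in C_c(\mathbb R)$ is a uniform limit of smooth functions supported in a fixed interval $[-R,R]$. Both $\pi^n_t$ and $\rho_t\,du$ give this interval mass at most $2R+1$. So (3) holds for $G$.

Finally, the vague topology is metrized by countably many functions in $C_c(\mathbb R)$, and uniform convergence implies Skorohod convergence. Thus (3) gives convergence of the laws of $\pi^n$. A convergent sequence of laws on a Polish space is tight. ∎

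## References

1. P. Cardoso, P. Gonçalves, B. Jiménez-Oviedo, *Hydrodynamic behavior of long-range symmetric exclusion with a slow barrier: superdiffusive regime*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 25 (2024), 1813–1876; arXiv:2201.10540.
2. M. Jara, *Hydrodynamic limit of particle systems with long jumps*, arXiv:0805.1326.
3. M. Z. Guo, G. C. Papanicolaou, S. R. S. Varadhan, *Nonlinear diffusion limit for a system with nearest neighbor interactions*, Comm. Math. Phys. 118 (1988), 31–59.
4. P. Cardoso, P. Gonçalves, G. Nahum, *Derivation of non-polynomial fractional diffusions from the generalized exclusion with a slow barrier*, arXiv:2412.12414.
5. K. Nagy, *Symmetric random walk in random environment in one dimension*, Period. Math. Hungar. 45 (2002), 101–120.
6. M. Jara, *Hydrodynamic limit of the exclusion process in inhomogeneous media*, arXiv:0908.4120.
7. A. Faggionato, *Hydrodynamic limit of simple exclusion processes in symmetric random environments via duality and homogenization*, arXiv:2011.11361.
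8. M. Ayala, J. Zimmer, *Hydrodynamic limits and non-equilibrium fluctuations for the Symmetric Inclusion Process with long jumps*, arXiv:2410.21933.
9. Z.-Q. Chen, P. Kim, T. Kumagai, *Discrete approximation of symmetric jump processes on metric measure spaces*, Probab. Theory Related Fields 155 (2013), 703–749.
10. C. Kipnis, C. Landim, *Scaling Limits of Interacting Particle Systems*, Springer, 1999.
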